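# A short proof of Poletaeva's theorem on the curvature of odd metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletaeva computed the structure functions of an odd metric on a supermanifold, and of its special and conformal variants, using a spectral sequence and the Borel–Weil–Bott theorem. We give a short proof of her full theorem that uses neither. The Koszul formula shows that all the second-order groups are subquotients of a single module of algebraic curvature tensors. We then show that the submodules of this module form a chain. This gives every irreducibility and non-splitting statement at once, including the exceptional case $n=3$.

## 1. The theorem

### 1.1. Notation

We work over $\mathbb C$, and $\Pi$ denotes change of parity. Let $V=E\oplus F$ have an even basis $e_1,\dots,e_n$ of $E$ and an odd basis $f_1,\dots,f_n$ of $F$. Let $P$ be the odd form with $E,F$ isotropic and $P(e_i,f_j)=P(f_j,e_i)=\delta_{ij}$.

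The Lie superalgebra $\mathfrak c=\mathfrak{cpe}(n)$ consists of the operators $A$ for which there is a scalar $\sigma(A)$ with
$$P(Av,w)+(-1)^{|v||w|}P(Aw,v)=2\sigma(A)P(v,w).\tag{1}$$
The subalgebra $\mathfrak p=\mathfrak{pe}(n)=\ker\sigma$ consists of the matrices $\left(\begin{smallmatrix}a&b\\ c&-a^{T}\end{smallmatrix}\right)$ with $b$ symmetric and $c$ skew. Its even part is $\mathfrak{gl}(n)$, for which $F=E^*$. The condition $\operatorname{tr}a=0$ defines $\mathfrak s=\mathfrak{spe}(n)\subset\mathfrak p$. Put
$$z=1_V,\qquad \tau=\operatorname{diag}(1_n,-1_n),\qquad t=z+\tau/n .$$

Throughout, $\mathfrak s\subset\mathfrak g\subset\mathfrak c$. Every such $\mathfrak g$ is an ideal of $\mathfrak c$. It is one of $\mathfrak s$, $\ \mathfrak s'=\mathfrak s+\mathbb Ct$, $\ \mathfrak c$, or it is *generic*, meaning that $\mathfrak g\oplus\mathbb Ct=\mathfrak c$. The generic algebras are $\mathfrak s+\mathbb C(a\tau+bz)$ for scalars $b\ne na$. They include $\mathfrak p$.

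Let $x_i,y_i\in V^*$ be the basis dual to $e_i,f_i$, and let $\Omega=\Lambda V^*$ be the super exterior algebra. In $\Omega$ the $y_i$ commute with each other, and each $x_i$ anticommutes with all the generators. Thus $\Omega$ is a free $\mathbb C[y_1,\dots,y_n]$-module. For $X\in\operatorname{Hom}(V,W)=W\otimes V^*$ and $\beta\in\Omega$, put
$$\partial(X\otimes\beta)=\sum_i\big(X(e_i)\otimes x_i\beta+X(f_i)\otimes y_i\beta\big).\tag{2}$$
The Cartan prolongation of $\mathfrak g$ is given by $\mathfrak g_{-2}=0$, $\mathfrak g_{-1}=V$, $\mathfrak g_0=\mathfrak g$, and $\mathfrak g_{j+1}=\ker\partial\subset\mathfrak g_j\otimes V^*$ for $j\ge0$. The space $H^{k,2}_{\mathfrak g}$ of *structure functions of order* $k\ge1$ is the cohomology of
$$\mathfrak g_{k-1}\otimes\Omega^1\xrightarrow{\ \partial\ }\mathfrak g_{k-2}\otimes\Omega^2\xrightarrow{\ \partial\ }\mathfrak g_{k-3}\otimes\Omega^3 .$$

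Let $\varepsilon_i$ be the weight of $e_i$. Write $X_\lambda$ for the simple $\mathfrak p$-module with an even highest vector of weight $\lambda$. The Borel subalgebra used here consists of the matrices with $a$ upper triangular and $c=0$.

### 1.2. The known result

**Theorem** (Poletaeva [P1]; the main theorem of [P2], Chapter 1, Theorem 2.1). *We have $H^{k,2}_{\mathfrak g}=0$ for $k>2$. The group $H^{1,2}_{\mathfrak g}$ is $V^*$ for $\mathfrak g=\mathfrak s,\mathfrak s'$ and is zero otherwise. In order 2 the following hold, where every sequence is a nonsplit exact sequence of $\mathfrak s$-modules.*

1. *For $n>3$, the module $H^{2,2}_{\mathfrak s'}\cong\Pi X_{2\varepsilon_1+2\varepsilon_2}$ is simple over $\mathfrak s$, and*
$$0\to X_{\varepsilon_1+\varepsilon_2}\to H^{2,2}_{\mathfrak s}\to\Pi X_{2\varepsilon_1+2\varepsilon_2}\to0 .$$
2. *For $n=3$, there is a module $Y$ such that*
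$$0\to X_{\varepsilon_1+\varepsilon_2}\to Y\to\Pi X_{2\varepsilon_1+2\varepsilon_2}\to0,\qquad 0\to Y\to H^{2,2}_{\mathfrak s}\to\Pi X_{3\varepsilon_1}\to0,$$
$$0\to\Pi X_{2\varepsilon_1+2\varepsilon_2}\to H^{2,2}_{\mathfrak s'}\to\Pi X_{3\varepsilon_1}\to0 .$$
3. *For $n\ge3$ and generic $\mathfrak g$,*
$$0\to H^{2,2}_{\mathfrak s}\to H^{2,2}_{\mathfrak g}\to X_{2\varepsilon_1}\to0,\qquad 0\to H^{2,2}_{\mathfrak s'}\to H^{2,2}_{\mathfrak c}\to X_{2\varepsilon_1}\to0 .$$
4. *For $n\ge3$, with the odd invariant $\omega=\sum_i e_i\wedge f_i$,*
$$H^{2,2}_{\mathfrak c}\cong\Pi\big(S^2(\Lambda^2V/\mathbb C\omega)/\Lambda^4V\big).$$

The only earlier proof I know is Poletaeva's; see [LPS] for the geometric context. Her proof first identifies the prolongation of $\mathfrak c$ with $\mathfrak{pe}(n+1)$. It then computes the first page of a Hochschild–Serre spectral sequence by Borel–Weil–Bott, and follows highest vectors as far as the fourth page. It relies on seven tables of decompositions.

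### 1.3. What is new

The new contribution is the proof, which is organized as the two statements below. Let $Z(\mathfrak g)$ be the space of cocycles in $\mathfrak g\otimes\Omega^2$, and put
$$R=Z(\mathfrak p),\qquad R^\circ=Z(\mathfrak s).$$
Thus $R$ is the space of algebraic curvature tensors of $P$. In §2 we define a submodule $K\subset R^\circ$, the analogue of the space of Kulkarni–Nomizu products with the metric.

**Theorem A.** *For all $n\ge1$ we have $H^{k,2}_{\mathfrak g}=0$ for $k>2$. As $\mathfrak c$-modules, the remaining groups are:*

| $\mathfrak g$ | $\mathfrak s$ | generic | $\mathfrak s'$ | $\mathfrak c$ |
|---|---|---|---|---|
| $H^{1,2}_{\mathfrak g}$ | $V^*$ | $0$ | $V^*$ | $0$ |
| $H^{2,2}_{\mathfrak g}$ | $R^\circ$ | $R$ | $R^\circ/K$ | $R/K$ |

**Theorem B.** *For $n>3$, the only $\mathfrak s$-submodules of $R$ are $0\subset K\subset R^\circ\subset R$. The successive quotients are*
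$$X_{\varepsilon_1+\varepsilon_2},\quad \Pi X_{2\varepsilon_1+2\varepsilon_2},\quad X_{2\varepsilon_1}.$$
*For $n=3$ there is exactly one more submodule $Y$, and the successive quotients of $0\subset K\subset Y\subset R^\circ\subset R$ are*
$$X_{\varepsilon_1+\varepsilon_2},\quad \Pi X_{2\varepsilon_1+2\varepsilon_2},\quad \Pi X_{3\varepsilon_1},\quad X_{2\varepsilon_1}.$$
*In both cases $R/K\cong\Pi\big(S^2(\Lambda^2V/\mathbb C\omega)/\Lambda^4V\big)$ as $\mathfrak p$-modules.*

Together these imply Poletaeva's theorem. Her sequences are read off from the chain. None of them splits, because every nonzero subquotient of a module whose submodules form a chain is indecomposable.

### 1.4. Tools and credits

We use complete reducibility and Pieri's rule for tensor representations of $\mathfrak{gl}(n)$. We also use the basic properties of Schur functors $S_\lambda$ on superspaces [BR, S]: tensor powers of $W$ are completely reducible over $\mathfrak{gl}(W)$, and
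$$\Lambda^2W\otimes\Lambda^2W\cong S_{22}W\oplus(W\otimes\Lambda^3W),\qquad S^2(\Lambda^2W)\cong S_{22}W\oplus\Lambda^4W,\tag{3}$$
$$S_\lambda(\Pi W)\cong\Pi^{|\lambda|}S_{\lambda'}W,\qquad S_\lambda(W\oplus W')\cong\bigoplus_\mu S_\mu W\otimes S_{\lambda/\mu}W'.\tag{4}$$
Here $\lambda'$ is the transposed partition. No result of [P1, P2] is used.

The comparison of conformal with metric curvature follows the classical pattern [B, G]. The Levi-Civita argument in Lemma 1 is well known for odd metrics; see [AL]. The six weights in Step 2 of §3, and the idea of linking them by odd root vectors, appear in [P2, Lemma 3.11], where the links are computed on explicit vectors. We obtain the links from the weights, using the identity behind Serganova's odd reflections (see [CW, Chapter 1]).

## 2. Proof of Theorem A

Lowering an index, $v\mapsto P(v,\cdot)$, identifies $V$ with $\Pi V^*$ as a $\mathfrak p$-module. By (1), it identifies $\mathfrak p\subset V\otimes V^*$ with $\Pi\Omega^2$.

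**Lemma 1.** *The map $\partial:\mathfrak p\otimes V^*\to V\otimes\Omega^2$ is bijective. The map $\sigma\otimes1:\mathfrak c_1\to V^*$ is an isomorphism, and its inverse $\alpha\mapsto X_\alpha$ satisfies*
$$P(X_\alpha(u)v,w)=\alpha(u)P(v,w)+(-1)^{|u||v|}\alpha(v)P(u,w)-(-1)^{|w|(|u|+|v|)}\alpha(w)P(u,v),\tag{5}$$
$$X_\alpha\equiv t\otimes\alpha\pmod{\mathfrak s\otimes V^*}.\tag{6}$$

*Proof.* Let $X\in\mathfrak c_1$, so that $X(u)v=(-1)^{|u||v|}X(v)u$. Put $\alpha=\sigma\circ X$. By (1),
$$P(X(u)v,w)+(-1)^{|v||w|}P(X(u)w,v)=2\alpha(u)P(v,w).$$
Add this identity for $(u,v,w)$, $(v,u,w)$ and $(w,u,v)$, with the three signs on the right of (5). The result is (5) for $X$. So $X$ is determined by $\alpha$.

In particular, $\partial$ is injective on $\mathfrak p\otimes V^*$. It is then bijective, since $\dim\mathfrak p=\dim\Omega^2$. Hence $\dim\mathfrak c_1=\dim V^*$, and every $\alpha$ occurs.

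For (6), put $\operatorname{tr}_EA=\sum_iP(Ae_i,f_i)$. Then $\mathfrak s=\ker\sigma\cap\ker\operatorname{tr}_E$, while $\sigma(t)=1$ and $\operatorname{tr}_Et=n+1$. By (5),
$$\operatorname{tr}_EX_\alpha(u)=\sum_i\big(\alpha(u)+\alpha(e_i)P(u,f_i)+\alpha(f_i)P(u,e_i)\big)=(n+1)\alpha(u).$$
So $X_\alpha(u)-\alpha(u)t\in\mathfrak s$. ∎

By (6), $\mathfrak g_1=\mathfrak c_1$ if $t\in\mathfrak g$, and $\mathfrak g_1=0$ otherwise.

**Order 1.** The map $\partial:\mathfrak c\otimes V^*\to V\otimes\Omega^2$ is onto with kernel $\mathfrak c_1$. Therefore, by (6),
$$H^{1,2}_{\mathfrak g}\cong(\mathfrak c\otimes V^*)/(\mathfrak g\otimes V^*+\mathfrak c_1)\cong\big(\mathfrak c/(\mathfrak g+\mathbb Ct)\big)\otimes V^*.$$
This gives the first row of the table.

**Order 2.** Define $\kappa:V^*\otimes V^*\to Z(\mathfrak c)$ by $\kappa(\alpha\otimes\beta)=\partial(X_\alpha\otimes\beta)$, and put
$$K=\kappa(S^2V^*),\qquad L=\kappa(\Lambda^2V^*).$$
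The space of coboundaries in $\mathfrak g\otimes\Omega^2$ is $K+L$ if $t\in\mathfrak g$, and is zero otherwise.

By (6), $\kappa(\alpha\otimes\beta)\equiv t\otimes\alpha\beta$ modulo $\mathfrak s\otimes\Omega^2$. So $K\subset R^\circ$, and reduction modulo $\mathfrak s\otimes\Omega^2$ maps $L$ isomorphically onto $t\otimes\Omega^2$. Consequently
$$Z(\mathfrak g+\mathbb Ct)=Z(\mathfrak g)\oplus L\qquad\text{whenever }t\notin\mathfrak g .$$
Taking $\mathfrak g=\mathfrak s$ and $\mathfrak g=\mathfrak p$ gives $H^{2,2}_{\mathfrak s'}\cong R^\circ/K$ and $H^{2,2}_{\mathfrak c}\cong R/K$. For generic $\mathfrak g$ we get $H^{2,2}_{\mathfrak g}=Z(\mathfrak g)\cong Z(\mathfrak c)/L\cong R$. Finally, $H^{2,2}_{\mathfrak s}=R^\circ$.

Before treating higher orders we identify $R$. By *degree* in $R$ we mean the eigenvalue of $\tau$.

**Lemma 2.** *As $\mathfrak p$-modules, $R\cong\Pi S_{22}V\cong R^*$. As a $\mathfrak{gl}(n)$-module,*
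$$R\cong S_{22}E\oplus(S_{21}E\otimes F)\oplus(\Lambda^2E\otimes S^2F)\oplus(S^2E\otimes\Lambda^2F)\oplus(E\otimes S_{21}F)\oplus S_{22}F,\tag{7}$$
*with terms in degrees $4,2,0,0,-2,-4$. There are no nonzero $\mathfrak{gl}(n)$-invariants in $R$.*

*Proof.* The map $\partial:\mathfrak p\otimes\Omega^2\to V\otimes\Omega^3$ is onto, by Lemma 1 and the right $\Omega$-linearity of $\partial$. After lowering an index, it is $\Pi$ applied to the natural $\mathfrak{gl}(V)$-map $\Omega^2\otimes\Omega^2\to V^*\otimes\Omega^3$. By (3), its kernel is $\Pi S_{22}V^*$.

Since $V^*\cong\Pi V$ and $(2,2)'=(2,2)$, formulas (4) give $S_{22}V^*\cong S_{22}V$ and the decomposition (7). An invariant would have degree $0$. There is none, because $S^2E$ and $\Lambda^2E$ have no common constituent. ∎

**Orders $k>2$.** If $t\notin\mathfrak g$, then $\mathfrak g_{k-2}=0$ and there is nothing to prove. Let $t\in\mathfrak g$, so that $\mathfrak g_j=\mathfrak c_j$ for $j\ge1$.

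If $n=1$, then $\mathfrak s'=e_1\otimes V^*$ and $\mathfrak g_j=e_1\otimes S^{j+1}V^*$ for $j\ge1$. The claim is then the exactness of the Koszul complex $SV^*\otimes\Omega$. Assume now that $n\ge2$.

The tensor $q=\sum_i(x_i\otimes y_i+y_i\otimes x_i)\in S^2V^*$ is $\mathfrak{gl}(n)$-invariant, so $\kappa(q)=0$ by Lemma 2. This means that
$$Q=\sum_i(X_{x_i}\otimes y_i+X_{y_i}\otimes x_i)$$
lies in $\mathfrak g_2$. We claim that for all $m\ge1$ the following sequence is exact:
$$0\to Q\otimes\Omega^{m-1}\xrightarrow{\ \partial\ }\mathfrak g_1\otimes\Omega^m\xrightarrow{\ \partial\ }\mathfrak g\otimes\Omega^{m+1}.\tag{8}$$

We have $\partial(Q\otimes\beta)=\sum_i(X_{x_i}\otimes y_i\beta+X_{y_i}\otimes x_i\beta)$. So the first map is injective, because multiplication by $y_1$ is injective.

Let $\xi=\sum_i(X_{x_i}\otimes\psi_i+X_{y_i}\otimes\phi_i)$ be a cocycle. For $i\ne j$, formula (5) gives
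$$P(X_\alpha(u)e_i,e_j)=\alpha(e_i)P(u,e_j)-\alpha(e_j)P(u,e_i),\qquad P(X_{y_l}(u)e_j,f_i)=\delta_{li}P(u,e_j).$$
Applying the functional $A\mapsto P(Ae_i,e_j)$ to $\partial\xi=0$ yields $y_j\psi_i=y_i\psi_j$. Since $\Omega$ is free over $\mathbb C[y_1,\dots,y_n]$, there is $\beta$ with $\psi_i=y_i\beta$ for all $i$. After subtracting $\partial(Q\otimes\beta)$, we may assume that all $\psi_i$ vanish. The functional $A\mapsto P(Ae_j,f_i)$ now yields $y_j\phi_i=0$, so $\xi=0$. This proves (8).

The case $m=1$ gives $\mathfrak g_2=\mathbb CQ$, that is,
$$\ker\kappa=\mathbb Cq.\tag{9}$$
The case $m=2$ gives $H^{3,2}_{\mathfrak g}=0$. Injectivity in (8) gives $H^{4,2}_{\mathfrak g}=0$ and $\mathfrak g_3=0$, so all higher groups vanish too. Theorem A is proved. ∎

## 3. Proof of Theorem B

Let $n\ge3$. Until Step 6, "submodule" means $\mathfrak p$-submodule. Define elements of $\mathfrak p$, each zero on the basis vectors not listed, by
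$$h_i:\ e_i\mapsto e_i,\ f_i\mapsto-f_i;\qquad B_{ij}:\ f_i\mapsto e_j,\ f_j\mapsto e_i;\qquad C_{ij}:\ e_j\mapsto f_i,\ e_i\mapsto-f_j .$$
We allow $i=j$ in $B_{ij}$ but not in $C_{ij}$. The $B_{ij}$ have weights $\varepsilon_i+\varepsilon_j$ and span a copy of $S^2E$. The $C_{ij}$ have weights $-\varepsilon_i-\varepsilon_j$ and span a copy of $\Lambda^2F$. For $i\ne j$,
$$[B_{ij},C_{ij}]=h_j-h_i.\tag{10}$$

### Step 1. The modules $K$ and $R/R^\circ$ are simple

The algebra $\mathfrak s=S^2E\oplus\mathfrak{sl}(n)\oplus\Lambda^2F$ is a sum of three non-isomorphic simple $\mathfrak{gl}(n)$-modules. A submodule containing one of them contains all three, by (10) and because $h_1-h_3$ has nonzero eigenvalues on $B_{12}$ and $C_{12}$. So $\mathfrak s$ is a simple $\mathfrak p$-module.

Dualizing $\mathfrak p\cong\Pi\Omega^2$ gives $\Pi\mathfrak p^*\cong\Lambda^2V\cong S^2V^*$. The annihilator of $\mathfrak s$ is the unique line of $\mathfrak{gl}(n)$-invariants, so it corresponds to $\mathbb C\omega$ and to $\mathbb Cq$. By (9),
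$$K\cong S^2V^*/\mathbb Cq\cong\Lambda^2V/\mathbb C\omega\cong\Pi\mathfrak s^* .$$
Thus $K$ is simple. Over $\mathfrak{gl}(n)$ it is $\Lambda^2E\oplus\mathfrak{sl}(n)\oplus S^2F$.

The map $\operatorname{str}\otimes1:R\to\Omega^2\cong\Pi\mathfrak p$ has kernel $R^\circ$. To see that it is nonzero, note that (2) gives
$$\partial(h_1\otimes x_1x_2)=-f_1\otimes x_1x_2y_1=\partial(C_{12}\otimes x_1y_1).$$
So $h_1\otimes x_1x_2-C_{12}\otimes x_1y_1$ lies in $R$, and it maps to $2x_1x_2$. By Lemma 2 the image has no trivial $\mathfrak{gl}(n)$-constituent, so it lies in $\Pi\mathfrak s$. Hence
$$R/R^\circ\cong\Pi\mathfrak s\cong K^* .$$

### Step 2. The six remaining constituents

Let $U_1,U_2,U_3$ be the simple $\mathfrak{gl}(n)$-modules with highest weights
$$2\varepsilon_1+2\varepsilon_2,\qquad 2\varepsilon_1+\varepsilon_2-\varepsilon_n,\qquad \varepsilon_1+\varepsilon_2-2\varepsilon_n .$$
By Pieri's rule, the first three terms of (7) are
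$$U_1,\qquad U_2\oplus S^2E\oplus\Lambda^2E,\qquad U_3\oplus\mathfrak{sl}(n).$$
The last three terms are their duals. So by Step 1,
$$R^\circ=K\oplus U_1\oplus U_2\oplus U_3\oplus U_3^*\oplus U_2^*\oplus U_1^*$$
as a $\mathfrak{gl}(n)$-module. Each $U_i$, each $U_i^*$ and $\Lambda^2E$ occurs exactly once in $R$, so we regard them as subspaces of $R$.

Write $U\to U'$ if the submodule generated by $U$ contains $U'$. We claim that
$$U_1^*\leftrightarrow U_2^*\leftrightarrow U_3^*\to U_2,\qquad U_1\leftrightarrow U_2\leftrightarrow U_3,\qquad\text{and}\quad U_2\to U_3^*\ \text{ if }n>3.\tag{11}$$

We write weights in coordinates, with omitted coordinates equal to zero. By (7), every weight $\lambda$ of $R$ satisfies $|\lambda_i|\le2$ and $\sum|\lambda_i|\le4$.

The weight spaces of $R$ for $(2,2,0)$, $(2,1,-1)$, $(1,1,-2)$ and their permutations lie in $U_1,U_2,U_3$ respectively. Those for the opposite weights lie in the duals. Indeed, the weights of $K$ and $R/R^\circ$ have $\sum|\lambda_i|\le2$. The degree separates the other six constituents except for $U_3$ and $U_3^*$, and no weight of $U_3^*\subset S^2E\otimes\Lambda^2F$ has an entry $-2$.

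Suppose that $v$ has weight $\lambda$, with $\lambda_i\ne\lambda_j$ and $B_{ij}v=0$. Then (10) gives $B_{ij}C_{ij}v=(\lambda_j-\lambda_i)v$, so $v$ and $C_{ij}v$ generate the same submodule. This applies to
$$(2,2,0)\xrightarrow{C_{23}}(2,1,-1)\xrightarrow{C_{13}}(1,1,-2)$$
and, if $n>3$, to
$$(2,1,-1,0)\xrightarrow{C_{24}}(2,0,-1,-1).$$
In these three cases $B_{ij}v=0$, because $(2,3,1)$, $(3,1,0)$ and $(2,2,-1,1)$ are not weights of $R$. Exchanging $B$ with $C$ and negating the weights gives the arrows among the $U_i^*$.

It remains to show $U_3^*\to U_2$. The weight space $(2,-1,-1)$ of $V^{\otimes4}\supset S_{22}V$ has as a basis the rearrangements of $e_1\otimes e_1\otimes f_2\otimes f_3$. Up to sign, $B_{22}$ replaces $f_2$ by $e_2$. So it maps this space injectively into weight $(2,1,-1)$. This proves (11).

### Step 3. The arrow $U_1\to K$

By Lemma 2 and (3), we may identify $\Pi R$ with $M=S^2(\Lambda^2V)/\Lambda^4V$. The degree 2 part of $M$ is the quotient of $\Lambda^2E\otimes E\otimes F$, spanned by the products $(u\wedge v)(w\wedge f)$, by their cyclic sums over $u,v,w\in E$. The formula
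$$\gamma\big((u\wedge v)(w\wedge f)\big)=2f(w)\,u\wedge v-f(u)\,v\wedge w-f(v)\,w\wedge u$$
kills the cyclic sums. It therefore defines a $\mathfrak{gl}(n)$-map from this part of $M$ to $\Lambda^2E$. For $\eta=e_1\wedge e_2$ it gives
$$\gamma\big(\eta\,(e_i\wedge f_i)\big)=\begin{cases}3\eta,&i\le2,\\ 2\eta,&i>2.\end{cases}\tag{12}$$

Now $\eta^2\in U_1$ and $C_{12}\eta^2=2\eta\,(e_1\wedge f_1+e_2\wedge f_2)$. Hence $\gamma(C_{12}\eta^2)=12\eta\ne0$. So the submodule generated by $U_1$ contains the unique copy of $\Lambda^2E$. That copy lies in the simple module $K$, and thus $U_1\to K$.

### Step 4. A submodule that does not contain $U_1^*$ lies in $R^\circ$

This is the dual of Step 3. The isomorphism $R\cong R^*$ gives an inclusion-reversing bijection $N\mapsto N^\perp$ of submodules, with $N^\perp\cong(R/N)^*$. By Step 1, $(R^\circ)^\perp$ is simple and contains $\Lambda^2E$, so it equals $K$.

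If $N$ does not contain $U_1^*$, then $N^\perp$ contains $U_1$. By Step 3 it contains $K=(R^\circ)^\perp$. Hence $N\subset R^\circ$.

### Step 5. The list of $\mathfrak p$-submodules

Put $Y=K\oplus U_1\oplus U_2\oplus U_3$, and let $N$ be a submodule of $R$.

If $N$ contains some $U_i^*$, then it contains $R^\circ$ by (11) and Step 3. So $N$ is $R^\circ$ or $R$.

Otherwise $N\subset R^\circ$ by Step 4, and hence $N\subset Y$. If $N$ contains some $U_i$, then $N=Y$ by (11) and Step 3. If it contains none, then $N$ is $0$ or $K$.

For $n>3$ the space $Y$ is not a submodule, since $U_2\to U_3^*$.

For $n=3$ it is a submodule. Indeed, $Y$ contains the submodule $K$ and all of $R^\circ$ in positive degrees. So we need only check that the $C_{ij}$ produce no $U_3^*$-component from $U_2$ and no $U_2^*$-component from $U_3$. By Pieri's rule, tensoring with $\Lambda^2F$ lowers two *distinct* coordinates of a highest weight by $1$. The changes in question are
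$$(2,1,-1)\rightsquigarrow(2,-1,-1),\qquad(1,1,-2)\rightsquigarrow(1,-1,-2).$$
Each lowers a single coordinate by $2$, so neither can occur.

The $\mathfrak p$-submodules therefore form the chains stated in Theorem B. In each simple factor the $B_{ij}$ kill the part of top degree, so that part gives the highest weight:

- In $K\cong\Pi\mathfrak s^*$ it is $\Lambda^2E$, which is even. The factor is $X_{\varepsilon_1+\varepsilon_2}$.
- In the next factor it is $U_1$, which is even in $S_{22}V$ and so odd in $R$. The factor is $\Pi X_{2\varepsilon_1+2\varepsilon_2}$.
- In $R^\circ/Y$, for $n=3$, it is $U_3^*$, which is likewise odd. Its highest weight $(2,-1,-1)$ differs from $3\varepsilon_1$ by the character $\frac12\operatorname{str}$. So over $\mathfrak s$ the factor is $\Pi X_{3\varepsilon_1}$.
- In $R/R^\circ\cong\Pi\mathfrak s$ it is $S^2E$, which is even. The factor is $X_{2\varepsilon_1}$.

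### Step 6. Every $\mathfrak s$-submodule is a $\mathfrak p$-submodule

Let $N\subset R$ be an $\mathfrak s$-submodule of dimension $d$. The top-degree components of its elements span a graded subspace $N^+$ of dimension $d$. The bottom-degree components likewise span $N^-$. Both spaces are stable under $\tau$. They are also stable under $\mathfrak s$, which is spanned by homogeneous elements. So they are $\mathfrak p$-submodules of equal dimension, and Step 5 gives $N^+=N^-$.

Let $\nu$ span the line $\bigwedge^dN$ in the ordinary exterior power $\bigwedge^dR$. The top and bottom components of $\nu$ span $\bigwedge^dN^+$ and $\bigwedge^dN^-$. These lines coincide, so $\nu$ is homogeneous and $N=N^+$.

### Step 7. The formula for $R/K$

The invariant $\omega$ is odd, so $\omega^2=0$. Multiplication by $\omega$ thus defines an odd $\mathfrak p$-map $\Lambda^2V/\mathbb C\omega\to M$. It is nonzero, since (12) gives $\gamma(\eta\omega)=(2n+2)\eta$.

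Its source is simple. So the map is injective, and its image is the unique simple submodule $\Pi K$ of $M$. Now $S^2(\Lambda^2V/\mathbb C\omega)=S^2(\Lambda^2V)/\omega\Lambda^2V$, and the injectivity shows that $\Lambda^4V$ embeds in this quotient. We conclude that
$$\Pi(R/K)\cong S^2(\Lambda^2V/\mathbb C\omega)/\Lambda^4V .$$
This completes the proof of Theorem B, and with it the proof of Poletaeva's theorem. ∎
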